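\documentclass[a4paper,12pt,reqno]{amsart}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\TB}{\overline{\overline{\underline{A}}}}
\newcommand{\LR}{|\overline{A}|}

\begin{document}

\title[Triply refined enumerations]{A short proof of Fischer's linear relation between triply
refined enumerations of alternating sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer found a six-term relation between the enumeration of alternating sign matrices by the top row
and the two outer columns and their enumeration by the two top rows and the bottom row. We give a short
proof, which covers also those indices for which the second enumeration is defined only algebraically.
The six terms are the expansion of a product of two factors, and a generating function produces this
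product directly. All facts about monotone triangles that enter the argument are proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

An {\it alternating sign matrix} is a square matrix in which the non-zero entries of each row and of
each column read $1,-1,1,\ldots,-1,1$. The smallest one that is not a permutation matrix is
$$
\begin{pmatrix} 0&1&0\\ 1&-1&1\\ 0&1&0 \end{pmatrix}.
$$
Each of the four sides of such a matrix carries exactly one $1$, and refined enumerations keep track
of where these $1$s are. A product formula for the number $A_{n,i}$ of $n\times n$ alternating sign
matrices whose top row is the $i$-th unit vector $e_i$ was conjectured by Mills, Robbins and Rumsey
\cite{mills} and established by Zeilberger \cite{zeilberger}.

\subsection{Earlier work}
Stroganov \cite{stroganov} discovered that the enumerations with respect to two opposite sides and to
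two adjacent sides are linearly related. The enumeration with respect to the two top rows was
introduced by Fischer and Romik \cite{fischerromik} and tied to Stroganov's numbers in
\cite{karklinsky,trapezoids}. The theorem that concerns us is Fischer's extension \cite{linear} of such
relations to three parameters. Later, Ayyer and Romik \cite{ayyer} and Behrend \cite{behrend} used the
six-vertex model to compute the enumerations with respect to three and four sides. For the complete
statement of Fischer's theorem, however, the original proof is the only earlier one we know of.

\subsection{Two triply refined enumerations -- the main theorem}
Write $E_x$ for the shift $x\mapsto x+1$ and consider the polynomial
\begin{equation}
\label{operator}
\alpha_n(k_1,\ldots,k_n)=\prod_{1\le p<q\le n}(\id-E_{k_p}+E_{k_p}E_{k_q})
\prod_{1\le p<q\le n}\frac{k_q-k_p}{q-p}
\end{equation}
from \cite{triangle}, which has degree at most $n-1$ in each variable. For $n\ge3$, the numbers
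$\TB_{n,s,i,t}$ are the coefficients in
\begin{multline}
\label{expansion}
\alpha_n(k_1,2,3,\ldots,n-2,k_{n-1},k_n)\\
=\sum_{s,i,t=1}^{n}\TB_{n,s,i,t}\,(-1)^{s-1}\binom{k_1-2}{s-1}
\binom{k_{n-1}-n+i}{i-1}\binom{k_n-n+t}{t-1}.
\end{multline}
If $i<t$, then $\TB_{n,s,i,t}$ counts the $n\times n$ alternating sign matrices with bottom row $e_s$
and a prescribed admissible pair of top rows with sum $e_i+e_t$. (The choice of the pair is immaterial,
as the conditions on the other rows involve only the sum.) This is a case of
\cite[Theorem~1]{trapezoids}, and we reprove it in Section~\ref{numbers}.

Further, let $\LR_{n,s,i,t}$ count the $n\times n$ alternating sign matrices with left column $e_s$,
top row $e_i$ and right column $e_t$. It is zero if one of $s,i,t$ lies outside $\{1,\ldots,n\}$.

\begin{theo}[{Fischer \cite[Theorem~1]{linear}}]
\label{main}
Let $n\ge3$, $2\le s,t\le n$ and $1\le i\le n$. Then
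\begin{multline*}
\TB_{n,s,i,t}=\LR_{n,s+1,i,t}+\LR_{n,s+1,i,t+1}+\LR_{n,s,i+1,t}\\
-\LR_{n,s+1,i+1,t}-\LR_{n,s,i,t+1}-\LR_{n,s+1,i-1,t+1}.
\end{multline*}
\end{theo}

Our proof is guided by the fact that the right-hand side is
\begin{equation}
\label{factor}
(E_s+E_i-E_sE_i)(\id-E_i^{-1}E_t)\,\LR_{n,s,i,t}.
\end{equation}
In \cite{linear}, the three free variables of \eqref{expansion} are brought to the right end by a cyclic
symmetry of $\alpha_n$. The resulting polynomial is expanded in a second way, which takes repeated
Chu--Vandermonde summations, a family of auxiliary polynomials and a separate treatment of a remainder
term. We leave the variables in place and form the generating function with respect to $i$. Each of
$k_1$ and $k_n$ then contributes one factor of \eqref{factor}, and none of those steps is needed.

Section~\ref{prel} gives short proofs of known properties of $\alpha_n$; the proof in \cite{linear}
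quotes the corresponding facts from earlier papers. The argument that replaces the computation of
\cite{linear} is in Sections~\ref{warmup} and~\ref{triply}.

\section{Preliminaries: the polynomial $\alpha_n$ and its differences}
\label{prel}

We put $D_j=\id-E_{k_j}$ and $\delta_j=\id-E_{k_j}^{-1}=-E_{k_j}^{-1}D_j$. Operators are always applied
before values are substituted, and a hat marks an omitted argument.

\subsection{Three consequences of the definition}
The first part of the following lemma goes back to \cite{triangle,simplified}, the second to
\cite{trapezoids}, and the third is \cite[Lemma~1]{newproof}.

\begin{lem}
\label{basic}
The polynomial $\alpha_n$ has the following properties.
\begin{enumerate}
\item In any two consecutive arguments, $g=\alpha_n$ satisfies
\begin{equation}
\label{diag}
g(\ldots,x,x+1,\ldots)=g(\ldots,x,x,\ldots)+g(\ldots,x+1,x+1,\ldots).
\end{equation}
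\item For $n\ge2$ and $1\le b\le n$,
$$D_1\cdots D_{b-1}\,\delta_{b+1}\cdots\delta_n\,\alpha_n
=\alpha_{n-1}(k_1,\ldots,\widehat{k_b},\ldots,k_n).$$
\item For every symmetric polynomial $P$,
$$P(E_{k_1},\ldots,E_{k_n})\,\alpha_n=P(1,\ldots,1)\,\alpha_n.$$
\end{enumerate}
\end{lem}

\begin{proof}
Write \eqref{operator} as $\alpha_n=\prod_{p<q}W_{p,q}\,V_n$, where
$$
W_{p,q}=\id-E_{k_p}+E_{k_p}E_{k_q}\quad\text{and}\quad V_n=\det_{1\le p,q\le n}\binom{k_p}{q-1}.
$$

(1) The operator $W_{j+1,j}\prod_{p<q}W_{p,q}$ is symmetric in $k_j,k_{j+1}$. So $W_{j+1,j}\,\alpha_n$
is antisymmetric in these variables and vanishes at $k_j=k_{j+1}=x$. This is \eqref{diag}.

(2) Apply $-D_p$ to row $p$ of the determinant for all $p\ne b$. This replaces $\binom{k_p}{q-1}$ by
$\binom{k_p}{q-2}$, and expansion along the first column gives
$$
D_1\cdots D_{b-1}\,\delta_{b+1}\cdots\delta_n\,V_n
=E_{k_{b+1}}^{-1}\cdots E_{k_n}^{-1}\,V_{n-1}(k_1,\ldots,\widehat{k_b},\ldots,k_n).
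$$
This is free of $k_b$, so $W_{p,b}$ acts on it as $\id$ for $p<b$, and $W_{b,q}$ as $E_{k_q}$ for $q>b$.
The shifts cancel, and the remaining factors $W_{p,q}$ turn $V_{n-1}$ into $\alpha_{n-1}$.

(3) The polynomial $\bigl(P(E_{k_1},\ldots,E_{k_n})-P(1,\ldots,1)\bigr)V_n$ is antisymmetric and of total
degree less than $\binom n2$, hence zero. Now apply $\prod_{p<q}W_{p,q}$.
\end{proof}

\subsection{A telescoping sum}
For a weakly increasing integer sequence $k=(k_1,\ldots,k_m)$, we write $l\prec k$ if
$l=(l_1,\ldots,l_{m-1})$ is a strictly increasing integer sequence with $k_j\le l_j\le k_{j+1}$ for all
$j$. The next lemma is a relative of \cite[Lemma~1]{simplified}; see also \cite{short}.

\begin{lem}
\label{telescope}
Suppose the polynomial $g(k_1,\ldots,k_m)$ satisfies \eqref{diag} in any two consecutive arguments, and
$f=D_1\cdots D_{m-1}\,g$ is free of $k_m$. Then $g(k)=\sum_{l\prec k}f(l)$ for all weakly increasing
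$k\in\mathbb Z^m$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. By \eqref{diag}, we have
$g(k_2,k_2,k_3,\ldots)=(D_1g)(k_2,k_2+1,k_3,\ldots)$, and so
$$
g(k)=\sum_{l_1=k_1}^{k_2-1}(D_1g)(l_1,k_2,k_3,\ldots,k_m)+(D_1g)(k_2,k_2+1,k_3,\ldots,k_m).
$$
With its first argument fixed, $D_1g$ fulfills the assumptions for $m-1$. Hence the sum yields the
terms $f(l)$ with $l_1<k_2$, and the last summand yields those with $l_1=k_2$, unless $m\ge3$ and
$k_2=k_3$.

In that case no $l\prec k$ has $l_1=k_2$, and we must show that the last summand
$g(k_2,k_2,k_2,k_4,\ldots)$ is zero. Suppressing $k_4,\ldots,k_m$, we have by \eqref{diag}
\begin{align*}
g(x,x,x+1)&=g(x,x,x)+g(x,x+1,x+1)\\
&=g(x,x,x)+g(x,x,x+1)+g(x+1,x+1,x+1).
\end{align*}
Thus $x\mapsto x+1$ takes the polynomial $g(x,x,x)$ to its negative, which forces it to vanish.
\end{proof}

Let $n\ge2$ and $1\le a\le b\le n$. By parts (1) and (2) of Lemma~\ref{basic}, we may apply
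Lemma~\ref{telescope} to $D_1\cdots D_{a-1}\delta_{b+1}\cdots\delta_n\alpha_n$ as a polynomial in
$k_a,\ldots,k_b$. The result is
\begin{multline}
\label{recursion}
D_1\cdots D_{a-1}\,\delta_{b+1}\cdots\delta_n\,\alpha_n(k_1,\ldots,k_n)\\
=\sum_{l\prec(k_a,\ldots,k_b)}\alpha_{n-1}(k_1,\ldots,k_{a-1},l,k_{b+1},\ldots,k_n),
\end{multline}
where $k_a\le\dots\le k_b$ are integers and the other $k_j$ are indeterminates.

\subsection{Monotone triangles}
A {\it monotone triangle} with bottom row $k_1<\dots<k_n$ is a chain of rows
$R_n\prec\dots\prec R_2\prec R_1=(k_1,\ldots,k_n)$. Define the {\it height} of $k_j$ to be the largest
$h\le n$ such that $k_j$ occurs in each of $R_1,\ldots,R_h$. The following is a variant of the
enumeration of truncated monotone triangles in \cite[Section~4]{trapezoids}.

\begin{lem}
\label{heights}
Let $0\le c\le n$, let $p_1\ge\dots\ge p_c$ and $p_{c+1}\le\dots\le p_n$ be non-negative integers, and
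let $k\in\mathbb Z^n$ be strictly increasing. Then
$$
(D_1^{p_1}\cdots D_c^{p_c}\,\delta_{c+1}^{p_{c+1}}\cdots\delta_n^{p_n}\,\alpha_n)(k)
$$
counts the monotone triangles with bottom row $k$ in which each $k_j$ has height greater than $p_j$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. If all $p_j$ are positive, both numbers are zero,
since $D_1\cdots D_n\alpha_n=0$ by Lemma~\ref{basic}(3) and $R_2$ has only $n-1$ entries. Otherwise the
indices $j$ with $p_j=0$ form an interval $[a,b]$, and $a-1\le c\le b$. The arguments of $\alpha_{n-1}$ in
\eqref{recursion} are precisely the rows $R_2\prec k$ that contain all $k_j$ with $j\notin[a,b]$. Apply
$D_j^{p_j-1}$ for $j<a$ and $\delta_j^{p_j-1}$ for $j>b$ to \eqref{recursion}, and use the induction
hypothesis on each summand.
\end{proof}

As $D_j^{h-1}E_{k_j}=D_j^{h-1}-D_j^{h}$ and $\delta_j^{h-1}E_{k_j}^{-1}=\delta_j^{h-1}-\delta_j^{h}$, one
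additional shift turns the condition ``height at least $h$'' into ``height exactly $h$'', provided that
all exponents involved are ordered as in the lemma.

\subsection{The two enumerations as differences}
\label{numbers}
We use the usual correspondence between $n\times n$ alternating sign matrices and monotone triangles
with bottom row $(1,\ldots,n)$: the row $R_h$ lists the columns in which the entries of rows
$h,\ldots,n$ add up to $1$. The height $h_j$ of $j$ is then the row of the topmost $1$ in column $j$.

Let $n\ge3$ and $2\le i\le n-1$, and set
$$
\gamma_i(k_1,k_n)=\alpha_{n-1}(k_1,2,\ldots,\widehat{i},\ldots,n-1,k_n).
$$
The top row of the matrix is $e_i$ if and only if $R_2=(1,\ldots,\widehat{i},\ldots,n)$, and removing
$R_1$ then lowers the heights of $1$ and $n$ by one. So Lemma~\ref{heights}, with the two outer entries
of $R_2$ shifted inwards, shows that
\begin{equation}
\label{LR}
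\LR_{n,s,i,t}=(D_1^{s-2}\delta_n^{t-2}\gamma_i)(2,n-1)\qquad\text{for all } s,t\ge2.
\end{equation}
For $s,t\ge2$ and $i\notin\{2,\ldots,n-1\}$, clearly $\LR_{n,s,i,t}=0$.

Next, $D_1$, $\delta_{n-1}$ and $\delta_n$ lower the indices $s$, $i$ and $t$ of the basis polynomials in
\eqref{expansion} by one. At $k_1=2$, $k_{n-1}=k_n=n-2$, all these polynomials vanish except for the
constant $1$. Therefore
\begin{equation}
\label{TB}
\TB_{n,s,i,t}=(D_1^{s-1}\delta_{n-1}^{i-1}\delta_n^{t-1}\alpha_n)(\kappa),
\end{equation}
where $\kappa=(1,2,\ldots,n)+(1,0,\ldots,0,-1,-2)$.

This also confirms the combinatorial meaning of $\TB_{n,s,i,t}$ for $i<t$. Fix $s$ and $i$, and let
$N(t)$ count the matrices with $(h_1,h_{n-1},h_n)=(s,i,t)$. By Lemma~\ref{heights},
$$
N(t)=(D_1^{s-1}\delta_{n-1}^{i-1}\delta_n^{t-1}E_{k_1}E_{k_{n-1}}^{-1}E_{k_n}^{-1}\alpha_n)(1,\ldots,n)
\qquad\text{for } t>i.
$$
Formula \eqref{TB} has one more factor $E_{k_n}^{-1}=\id-\delta_n$, so $\TB_{n,s,i,t}=N(t)-N(t+1)$. The
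matrices counted by $N(t)$ are those with first column $e_s$, last column $e_t$ and penultimate column
$e_i-e_t+e_{t'}$ for some $t'\ge t$. For given $t'$, their number does not depend on $t$, because the
last two columns add up to $e_i+e_{t'}$. Hence only $t'=t$ survives in $N(t)-N(t+1)$, and a quarter turn
of the matrices gives the interpretation stated in the introduction.

\section{A warm-up: the generating function of the numbers $A_{n,i}$}
\label{warmup}

We now introduce our two tools and try them on the singly refined enumeration. They are generating
function counterparts of Lemmas~1 and~2 of \cite{linear}, whose idea originates in \cite{newproof}.
For an indeterminate $u$, let
\begin{equation}
\label{M}
M_j=u\id+(1-u)E_{k_j}=\id-(1-u)D_j=E_{k_j}(\id-u\,\delta_j).
\end{equation}
Lemma~\ref{basic}(3) gives $\alpha_n=M_1\cdots M_n\,\alpha_n$. On polynomials, $\id-u\,\delta_r$ is
inverted by the terminating geometric series, and so
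\begin{equation}
\label{transfer}
\sum_{i=1}^{n}u^{i-1}\delta_r^{i-1}\alpha_n=E_{k_r}\prod_{j\ne r}M_j\;\alpha_n
\qquad\text{for } 1\le r\le n.
\end{equation}
The second tool evaluates such products of the $M_j$.

\begin{lem}
\label{evaluate}
Let $a\le b$ and suppose that $g(k_a,\ldots,k_b)=\sum_{l\prec(k_a,\ldots,k_b)}f(l)$ for all integers
$k_a\le\dots\le k_b$. Then
$$
(M_a\cdots M_{b-1}\,g)(a,a+1,\ldots,b)=\sum_{i=a}^{b}u^{i-a}f(a,\ldots,\widehat{i},\ldots,b).
$$
\end{lem}

\begin{proof}
The left-hand side is a weighted sum of values $g(k)$, where $k_b=b$ and, for each $j<b$, either $k_j=j$
(weight $u$) or $k_j=j+1$ (weight $1-u$). All these $k$ are weakly increasing. A sequence
$l=(l_a,\ldots,l_{b-1})\prec k$ omits exactly one element $i$ of $\{a,\ldots,b\}$, so that $l_j=j$ for
$j<i$ and $l_j=j+1$ for $j\ge i$. For this $l$, the inequalities $k_j\le l_j\le k_{j+1}$ hold if and only
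if $k_j=j$ for all $j<i$. The total weight of these $k$ is $u^{i-a}$.
\end{proof}

As an illustration, take $r=n\ge2$ in \eqref{transfer} and evaluate at $(1,\ldots,n-1,n-1)$. By
\eqref{recursion} and Lemma~\ref{evaluate}, both with $a=1$ and $b=n$, we get
$$
\sum_{i=1}^{n}u^{i-1}(\delta_n^{i-1}\alpha_n)(1,\ldots,n-1,n-1)
=\sum_{i=1}^{n}u^{i-1}\alpha_{n-1}(1,\ldots,\widehat{i},\ldots,n).
$$
The coefficients on the right are the numbers $A_{n,i}$, and we have recovered
\cite[Lemma~4]{newproof}.

\section{Proof of Theorem~\ref{main}}
\label{triply}

\subsection{The same computation with two free variables}
By \eqref{recursion} with $a=2$ and $b=n-1$, Lemma~\ref{evaluate} applies to $g=D_1\delta_n\alpha_n$, with
$k_1$ and $k_n$ as indeterminates. It gives
\begin{equation}
\label{middle}
(M_2\cdots M_{n-2}\,D_1\delta_n\alpha_n)(k_1,2,\ldots,n-1,k_n)=\sum_{i=2}^{n-1}u^{i-2}\gamma_i(k_1,k_n).
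\end{equation}
Let $2\le s,t\le n$. Take $r=n-1$ in \eqref{transfer}, apply $D_1^{s-1}\delta_n^{t-1}$ and evaluate at
$\kappa$. The shift $E_{k_{n-1}}$ changes the inner entries of $\kappa$ into $2,\ldots,n-1$, so
\eqref{TB} and \eqref{middle} yield
$$
\sum_{i=1}^{n}u^{i-1}\,\TB_{n,s,i,t}
=\sum_{i=2}^{n-1}u^{i-2}\,(M_1M_nD_1^{s-2}\delta_n^{t-2}\gamma_i)(2,n-2).
$$
Insert $M_1=\id-(1-u)D_1$ and $M_n=E_{k_n}(\id-u\,\delta_n)$ from \eqref{M}. The shift $E_{k_n}$ moves the
point of evaluation to $(2,n-1)$. There, by \eqref{LR}, a factor $D_1$ raises $s$ by one and a factor
$\delta_n$ raises $t$ by one. Consequently,
\begin{equation}
\label{gf}
\sum_{i=1}^{n}u^{i-1}\,\TB_{n,s,i,t}
=(\id-E_s+uE_s)(\id-uE_t)\sum_{i\in\mathbb Z}u^{i-2}\,\LR_{n,s,i,t}.
\end{equation}
The operator on the right equals
$$
(\id-E_s)+u\,(E_s+E_sE_t-E_t)-u^2E_sE_t,
$$
and comparing the coefficients of $u^{i-1}$ in \eqref{gf} proves Theorem~\ref{main}. \qed

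\subsection{A closing remark}
The first factor of \eqref{factor} is the operator in Stroganov's relation, as stated in
\cite[Section~1]{linear}, and the second is the operator in the doubly refined relation of
\cite[Section~3]{linear}. The proof shows why their product governs the triply refined case: they arise
from one and the same operator $M_j$, written in terms of $D_1$ at the left end of the bottom row and in
terms of $\delta_n$ at the right end.

\end{document}
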